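\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Rat}{\mathrm{Rat}}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

\title[Dynamical relations and the Hodge index theorem]{Dynamical relations on $\bP^1$ and the Hodge index theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
DeMarco and Mavraki recently determined which algebraic families of subvarieties of $(\bP^1)^N$ are special, for a family of product maps, at a Zariski-dense set of parameters. Their proof rests on the nonvanishing of a bifurcation measure. They derive this from the non-archimedean rigidity theorem of Ji and Yap, McMullen's theorem on multipliers, and Gao's theorem on Betti ranks.

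We prove their theorem, in full generality over $\C$, without these three results. The new ingredient is a consequence of the classical Hodge index theorem: the nonvanishing of a product of bifurcation currents lifts from any hypersurface on which an active marked point is preperiodic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this article, we give a short proof of a theorem of DeMarco and Mavraki \cite[Theorem 1.1]{DM} on special subvarieties in families, restated as Theorem \ref{main} below. The hard step in their proof is to show that a certain bifurcation measure is nonzero. We deduce this from the Hodge index theorem, by a single argument that applies to all rational maps; see Theorems \ref{nondegeneracy} and \ref{lifting}.

\subsection{Key definitions}
Varieties are irreducible and quasiprojective over $\C$. Topological terms refer to the Zariski topology unless we say ``Euclidean.'' Let $\Phi=(f_1,\ldots,f_N)$ act on $(\bP^1)^N$, with $N\geq2$ and all $\deg f_i>1$. A closed subvariety $X$ is {\bf special} if it is preperiodic under some $\Psi=(g_1,\ldots,g_N)$, where $\deg g_i>1$ and $g_i$ commutes with an iterate of $f_i$. Such a $\Psi$ has the same preperiodic points as $\Phi$.

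A map $f$ is {\bf exceptional} if $f\circ\psi=\psi\circ\varphi$, where $\varphi$ is an isogeny of a group $G$ that is $\mathbb G_m$ or an elliptic curve, and $\psi:G\to\bP^1$ is nonconstant. We take $\psi:G\to\psi(G)$ to be the quotient by a finite group of automorphisms of the curve $G$, as we may \cite{Milnor}. The image of $\psi$ omits at most two points, and $\psi(g)$ is preperiodic exactly when $g$ is torsion. We call $X$ {\bf weakly special} if it is special, or if all $f_i$ are exceptional and $X$ is the closure of the image of a coset of an algebraic subgroup of $\prod G_i$. In the second case we say that $X$ {\bf comes from a coset}. This does not depend on the choice of the $\psi_i$.

An irreducible hypersurface is {\bf essential} if every coordinate occurs in its equation. Suppose that $X$ has dimension $r$ and no constant coordinate, and write $\pi_J$ for the projection to the coordinates in $J$. Whenever $|J|=r+1$ and $\pi_J(X)$ is a hypersurface, let $I\subset J$ index the coordinates that occur in its equation. Then $|I|\geq2$, and $\pi_I(X)$ is an essential hypersurface in $(\bP^1)^I$. These hypersurfaces are the {\bf shadows} of $X$.

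\subsection{Algebraic families over $\C$: the main result}
For a family $\cX\to S$, we write $X_s$ for its fibers and $\cX^{(k)}$ for its $k$-th fiber power over $S$. A family is called special, weakly special or exceptional when its geometric generic fiber is. Its shadows are those of that fiber, spread out over an open subset of $S$.

\begin{theorem}[DeMarco--Mavraki]\label{main}
Let $\Phi=(f_1,\ldots,f_N)$ be an algebraic family of product maps over a variety $S$, with all $\deg f_i>1$. Let $\cX\subset S\times(\bP^1)^N$ be a closed subvariety, flat over $S$, whose geometric generic fiber is irreducible and has no constant coordinate. Then these three conditions are equivalent.
\begin{enumerate}
\item The fiber $X_s$ is special for a dense set of $s\in S(\C)$.
\item Either $\cX$ is special, or else at least two of the $f_i$ are exceptional, all shadows of $\cX$ are weakly special, and there is a dense set of parameters at which all shadows are special at once.
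\item The points with all coordinates preperiodic are dense in $\cX^{(1+\dim S)}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Mavraki and Schmidt \cite{MS} treated one-parameter families of curves over $\Qbar$. Several uniform bounds are deduced from Theorem \ref{main} in \cite[\S9]{DM}, among them the bound on common preperiodic points conjectured by DeMarco, Krieger and Ye. That bound was also proved by Ji and Yap \cite{JY}, and for polynomials by Gong and Yap \cite{GY}, in both cases through non-archimedean rigidity. Gauthier and Taflin \cite{GT} study related questions for general endomorphisms of $\bP^k$.
\end{remark}

\subsection{Bifurcations and non-degeneracy}
A {\bf marked point} on a variety $Y$ is a morphism $x:Y\to\bP^1$, together with a family of maps $f:Y\to\Rat_d$ with $d>1$. Different marked points may carry different families. Put $x^{[m]}(y)=f_y^m(x(y))$. We say that $x$ is {\bf preperiodic on} a subvariety $Z$ if $x^{[a]}=x^{[b]}$ on $Z$ for some $a<b$. Let $\omega$ be the Fubini--Study form of mass $1$. On the smooth locus $Y_\reg$, the forms
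\[ T_{x,m}=d^{-m}(x^{[m]})^*\omega \]
converge to the bifurcation current $T_x$, and their local potentials converge locally uniformly. We call $x_1,\ldots,x_k$ {\bf independent} on $Y$ if $T_{x_1}\wedge\cdots\wedge T_{x_k}\neq0$, and we call $x$ {\bf active} if $T_x\neq0$. The empty collection is independent.

The coordinates of $\cX^{(k)}$ are marked points. The geometric content of Theorem \ref{main} is the following statement about them.

\begin{theorem}[DeMarco--Mavraki]\label{nondegeneracy}
Let $(\Phi,\cH)$ be a family of product maps and essential hypersurfaces over a variety $S$ of dimension $\ell$. Assume that the induced map from $S$ to the set of pairs modulo coordinatewise conjugacy is generically finite. If $\cH$ is not weakly special, then the $N\ell$ coordinates of $\cH^{(\ell)}$ are independent.
\end{theorem}

The conclusion says that the bifurcation measure $\mu_{\Phi,\cH}$ of \cite{DM} is nonzero. This is the principal assertion of \cite[Theorem 1.13]{DM}. The rest of that theorem concerns weakly special families. We do not need or reprove that part, nor \cite[Theorems 1.14 and 1.15]{DM}.

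\begin{remark}
The proof of Theorem \ref{nondegeneracy} in \cite[\S\S3--6]{DM} has three cases. Without Latt\`es factors, it uses a tower of function fields generated by multipliers, McMullen's rigidity theorem \cite{McMullen}, equidistribution and slicing on Berkovich spaces, and \cite[Theorem 1.1]{JY}. With only Latt\`es factors, it uses Gao's theorem \cite{Gao}, which depends on the mixed Ax--Schanuel theorem. The mixed case is handled by constructing repellers. None of these steps appears below.
\end{remark}

Our new tool is the following.

\begin{theorem}\label{lifting}
Let $x_0,\ldots,x_k$ be marked points on a variety $Y$, and let $D\subset Y$ be a subvariety of codimension one. Suppose that $x_0$ is active on $Y$ and preperiodic on $D$. If $x_1,\ldots,x_k$ are independent on $D$, then $x_0,x_1,\ldots,x_k$ are independent on $Y$.
\end{theorem}

\subsection{Proof ideas}
One would like to prove Theorem \ref{nondegeneracy} by making an active point preperiodic, restricting to the resulting hypersurface $D$, and repeating. The usual local criterion for positivity, as in \cite[\S2.5]{DM}, requires the cycle involved to be repelling. But the cycle may be repelling on only part of $D$, and the next bifurcation may occur elsewhere. Theorem \ref{lifting} is global and makes no assumption on the multiplier, so the induction goes through. We only have to keep $D$ away from the special parameters. This is possible because their Euclidean closure lies in a countable union of proper subvarieties.

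To see why Theorem \ref{lifting} holds, take $Y$ to be a surface. The currents $T_{x_0}$ and $T_{x_1}$ behave like nef classes of square zero. If their product vanishes, the Hodge index theorem makes them proportional. The first has degree zero on $D$, and hence so does the second. We carry this out with ordinary divisors at the $m$-th iterate, with an error $O(\sqrt{m2^{-m}})$.

Index theorems were used to transfer preperiodicity between coordinates, for a fixed map, by Mimar \cite{Mimar} and Yuan--Zhang \cite{YZindex}; see also \cite{GNY2,MSW}. Those results and the geometric Bogomolov theorem of \cite[\S4]{MS} are the closest precedents we know for Theorem \ref{lifting}. The passage from Theorem \ref{nondegeneracy} to Theorem \ref{main}, by equidistribution and shadows, follows the plan of \cite{MS} and \cite{DM}. We prove every step of it, and we use no result of \cite{DM} or \cite{JY}. Apart from standard material, we quote only the four earlier theorems stated in \S\ref{quoted}.

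\bigskip
\section{Marked points and their currents}

In this section, we collect background, state the results that we quote, and compare masses of currents with intersection numbers. For marked points $x_i$, with maps $f_i$ of degree $d_i$, we write $T_i$ and $T_{i,m}$ for $T_{x_i}$ and $T_{x_i,m}$.

\subsection{Wedge products}\label{wedge}
We normalize $dd^c$ so that $dd^c\log|t|=\delta_0$. A closed positive current $R$ can be wedged with closed positive $(1,1)$-currents that have continuous local potentials. The product is continuous under weak convergence of $R$ and locally uniform convergence of the potentials \cite[Chapter III, \S3]{Demailly}. In particular, $T_i\wedge T_i=0$.

The product $T_1\wedge\cdots\wedge T_k$ gives no mass to proper closed subsets. So independence is unchanged by pullback under a dominant morphism, and in particular by shrinking $Y$. It is also unchanged when we conjugate, replace $x_i$ by $x_i^{[m]}$, or replace $f_i$ by an iterate. Subcollections of independent collections are independent, and a preperiodic marked point is not active. If $D$ is a closed subvariety of a smooth $Y$, then $T_1\wedge\cdots\wedge T_k\wedge[D]$ is the corresponding product formed on $D_\reg$, as one sees on a resolution of $D$.

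Call a subset of $Y$ {\bf thin} if it is Euclidean closed and lies in a countable union of proper closed subsets. Our products give no mass to thin sets. The preimage of a thin set under a dominant morphism is thin.

Let $\mu_f$ denote the measure of maximal entropy of $f$. Suppose that $\mu$ is a positive measure on a smooth $Y$, and mark the coordinates $z_i$ of $p:Y\times(\bP^1)^k\to Y$ with families $f_i$ over $Y$. Then
\begin{equation}\label{fubini}
 p^*\mu\wedge T_{z_1}\wedge\cdots\wedge T_{z_k}
 =\int_Y\delta_y\otimes\mu_{f_{1,y}}\otimes\cdots\otimes\mu_{f_{k,y}}\;d\mu(y).
\end{equation}
This follows from Fubini's theorem for the smooth forms $T_{z_i,m}$, by letting $m\to\infty$. In particular, $z_1,\ldots,z_k$ are independent.

\subsection{Four known theorems}\label{quoted}
The first two concern a single product map over $\C$.

\begin{theorem}[{\cite{GNY1,GNY2,MSW}, with \cite{Hindry,GhT} for exceptional maps}]\label{DMM}
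A closed subvariety of $(\bP^1)^N$ is special if and only if its preperiodic points are dense in it.
\end{theorem}

We also apply this over $\overline{\C(S)}$, which is isomorphic to $\C$ as a field.

\begin{theorem}[{\cite[Theorems 1.10 and 3.1]{MS}}]\label{rigidity}
Let $f_1,f_2$ have degrees $>1$, and let $C\subset\bP^1\times\bP^1$ be an irreducible curve with no constant coordinate. If $z_1^*\mu_{f_1}$ and $z_2^*\mu_{f_2}$ are proportional on $C$, then $C$ is weakly special.
\end{theorem}

\begin{theorem}[{\cite[Theorems 1.1 and 1.4]{DeMarco}; see also \cite{Baker}}]\label{passive}
A marked point that is not active is either preperiodic or isotrivial. In the second case, $f$ and $x$ both become constant after a generically finite base change and a conjugation.
\end{theorem}

\begin{theorem}[\cite{YZ}]\label{equidistribution}
Let $Y$ be a variety of dimension $n$ with finitely many marked points $x_i$, all defined over $\Qbar$. Suppose that the points of $Y$ at which every $x_i$ is preperiodic are dense. Then the nonzero measures among the products $T_{i_1}\wedge\cdots\wedge T_{i_n}$ are all proportional.
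\end{theorem}

This is the equidistribution theorem over a number field, at a complex place, in the form we need. Indeed, the points in question form a union of closed sets defined over $\Qbar$, so they include a generic sequence of algebraic points. This sequence has height zero for the nef adelic line bundle $\sum_jx_{i_j}^*\overline L_{f_{i_j}}$ given by \cite[Theorem 6.1.1]{YZ}. The curvature measure of that bundle is $n!\,T_{i_1}\wedge\cdots\wedge T_{i_n}$. If the measure is nonzero, the Galois orbits of the sequence equidistribute to its normalization, by \cite[Lemma 5.4.4 and Theorems 5.3.3 and 5.4.3]{YZ}.

\subsection{Masses and intersection numbers}\label{masses}
Estimates like those below appear in \cite{GV,YZ}. We prove them because we need their rate of convergence.

Fix finitely many marked points on a variety $Y$ of dimension $n\geq1$. After shrinking $Y$ around any given smooth point, we may assume that $Y$ is smooth and closed in some $\C^r$. We may also assume that each $f_i$ lifts to a pair $F_i$ of binary forms with regular coefficients and invertible resultant. Put
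\[ \rho(y)=1+\tfrac12\log(1+\|y\|^2),\qquad \alpha=dd^c\rho. \]
The coefficients of $F_i$ and the inverse of its resultant are polynomials in $y$. Hence the function $u_i(y,[v])=\log(\|F_{i,y}(v)\|/\|v\|^{d_i})$ on $Y\times\bP^1$ is $O(\rho(y))$. Summing the identities
\[ T_{i,m+1}-T_{i,m}=d_i^{-m-1}dd^c\,u_i\big(y,x_i^{[m]}(y)\big) \]
gives a constant $C$ and continuous functions $g_{i,m}$ with
\begin{equation}\label{growth}
 T_i=T_{i,m}+dd^cg_{i,m},\qquad |g_{i,m}|\leq C2^{-m}\rho.
\end{equation}

\begin{lemma}\label{comparison}
Let $T$ and $T'$ be closed positive $(1,1)$-currents on $Y$ with continuous local potentials. Suppose that $T=T'+dd^cg$ with $g\leq\epsilon\rho$, where $\epsilon>0$. Then every closed positive current $R$ of bidimension $(1,1)$ satisfies
\[ \int_Y T\wedge R\leq\int_Y T'\wedge R+\epsilon\int_Y\alpha\wedge R. \]
\end{lemma}

\begin{proof}
This is the classical comparison argument. Fix $\epsilon'>\epsilon$ and a compact set $K$, and put $h=\max(g,\epsilon'\rho-c)$. The current $T'+dd^ch$ is positive, and it equals $T$ near $K$ when $c$ is large. It differs from $T'+\epsilon'\alpha$ by $dd^c$ of a compactly supported function. So Stokes' theorem gives $\int_KT\wedge R\leq\int_Y(T'+\epsilon'\alpha)\wedge R$.
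\end{proof}

A {\bf model of level $m$} is a smooth projective variety $Y_m$, with a birational morphism to the closure of $Y$ in $\bP^r$, on which all $x_i$ and $x_i^{[m]}$ are morphisms. Let $A$ be the pullback of the hyperplane at infinity, an effective divisor, and put
\[ L_{i,m}=d_i^{-m}(x_i^{[m]})^*\mathcal O(1). \]
These classes are nef, and $L_{i,m}^2=0$. They are represented by the smooth forms $\alpha$ and $T_{i,m}$, so their intersection numbers are integrals over $Y$.

\begin{lemma}\label{rate}
The integrals over $Y$ of products of $n$ currents taken from $\alpha$, the $T_i$ and the $T_{i,m}$ are bounded independently of $m$. Replacing a factor $T_{i,m}$ by $T_i$ changes such an integral by $O(2^{-m})$.
\end{lemma}

\begin{proof}
By \eqref{growth} and Lemma \ref{comparison}, replacing a factor $T_i$ or $T_{i,m}$ by $T_{i,0}+2C\alpha$ does not decrease the integral. After doing so for every such factor, we have an intersection number on a model of level $0$. This proves the first claim. The second then follows from Lemma \ref{comparison}, applied in both directions.
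\end{proof}

The next lemma is needed only to pass from $\Qbar$ to $\C$. Siu's criterion is used in the same way in \cite{DGH}.

\begin{lemma}\label{curves}
Let $x_1,\ldots,x_n$ be independent on a variety $Y$ of dimension $n$. Then the curves on which all $x_i$ are preperiodic lie in a proper closed subset of $Y$.
\end{lemma}

\begin{proof}
Shrink $Y$ as above, and put $L_m=\sum_iL_{i,m}$. By Lemma \ref{rate}, $L_m^n$ has a positive limit and $L_m^{n-1}\cdot A$ is bounded. So there is a rational $\epsilon>0$ with $L_m^n>n\epsilon\,L_m^{n-1}\cdot A$ for all large $m$. Fix such an $m$ with $nC2^{-m}<\epsilon$. By Siu's criterion \cite[Theorem 2.2.15]{Lazarsfeld}, the class $L_m-\epsilon A$ is big. Hence
\[ \sum_i\int_\Gamma T_{i,m}\geq\epsilon\int_\Gamma\alpha>0 \]
for every closed curve $\Gamma\subset Y$ not contained in a certain proper closed subset. If all $x_i$ are preperiodic on $\Gamma$, then $T_i\wedge[\Gamma]=0$. In that case Lemma \ref{comparison} bounds the left side by $nC2^{-m}\int_\Gamma\alpha$, so $\Gamma$ lies in that subset.
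\end{proof}

\bigskip
\section{Preperiodic hypersurfaces}

In this section, we prove Theorem \ref{lifting}. We then show that there are enough hypersurfaces to which it applies.

\subsection{Proof of Theorem \ref{lifting}}
Let $n=\dim Y$. The case $k=0$ is part of the hypothesis. So let $1\leq k\leq n-1$, and assume by induction that $x_0,\ldots,x_{k-1}$ are independent on $Y$. Suppose, for a contradiction, that $T_0\wedge\cdots\wedge T_k=0$.

\smallskip\noindent\emph{Step 1: coordinates.}
After replacing $x_0$ and $f_0$ by iterates, $x_0$ is a fixed point of $f_0$ along $D$. The graph of $x_0|_D$ then lies in a component of the hypersurface $\{(y,t):f_{0,y}(t)=t\}$, and this component is finite and surjective over $Y$. Replace $Y$ by its normalization, and $D$ by a prime divisor above the graph. Now $Y$ is smooth at a general point of $D$, and $f_0$ has a fixed point, defined over all of $Y$, that agrees with $x_0$ on $D$.

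Shrink $Y$ around a general point of $D$ as in \S\ref{masses}, and conjugate the fixed point to $0$. Then $x_0$ is a regular function that vanishes on $D$. It is not identically zero, because it is active. Moreover,
\[ f_0(t)=t\,P(t)/Q(t),\qquad Q(0)=1, \]
where the coefficients of $P$ and $Q$ are polynomials in $y$ of degree at most some integer $c\geq1$.

\smallskip\noindent\emph{Step 2: a divisor with small self-intersection.}
For $m\geq1$, choose a model $Y_m$ of level $m$ on which
\begin{equation}\label{E}
 \operatorname{div}(x_0)-cmA=E-E',
\end{equation}
with $E$ and $E'$ effective and with disjoint supports. To obtain one, write the left side as a difference of effective divisors on any model, blow up their scheme-theoretic intersection, and resolve singularities. If $D_m$ is the strict transform of $D$, then
\begin{equation}\label{sandwich}
 D_m\leq E\leq x_0^*(0).
\end{equation}

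We claim that $x_0^{[m]}$ vanishes on every component of $E$. Let $v$ be the order of vanishing along such a component, and let $a\geq0$ be its multiplicity in $A$. Then $v(x_0)>cma$, and every coefficient of $P$ and $Q$ has order at least $-ca$. For a rational function $t$ with $v(t)>ca$, we have $v(Q(t))=0$ and $v(P(t))\geq-ca$, so that
\[ v(f_0(t))\geq v(t)-ca. \]
Applying this $m$ times gives $v(x_0^{[m]})>0$, as claimed.

\smallskip\noindent\emph{Step 3: the Hodge index theorem.}
On real divisor classes of $Y_m$, consider the form
\[ q(B,B')=B\cdot B'\cdot L_{1,m}\cdots L_{k-1,m}\cdot A^{n-k-1}. \]
It has at most one positive eigenvalue. For ample classes in place of the last $n-2$ factors, this is the Hodge index theorem on a complete intersection surface. The nef case follows by taking limits.

Write $L=L_{0,m}$ and $M=L_{k,m}$, so that $q(L,L)=q(M,M)=0$. By Lemma \ref{rate} and our two assumptions,
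\[ q(L,M)=O(2^{-m}),\qquad q(M,A)=O(1),\qquad \lim_{m\to\infty}q(L,A)>0. \]
Step 2 gives $q(L,E)=0$. By \eqref{sandwich} and Lemma \ref{rate}, we have $0\leq q(E,A)\leq q(L_{0,0},A)=O(1)$. Since $E$ and $E'$ are disjoint, \eqref{E} gives
\[ q(E,E)=-cm\,q(E,A)=O(m). \]

For large $m$, the class $L$ is isotropic and is not in the kernel of $q$. Therefore $q$ is negative semidefinite on $L^\perp$. This subspace contains $E$. It also contains $B=M-\delta A$, where $\delta=q(L,M)/q(L,A)=O(2^{-m})$. We have
\[ 0\leq-q(B,B)\leq2\delta\,q(M,A)=O(2^{-m}). \]
The Cauchy--Schwarz inequality now gives
\[ q(B,E)^2\leq q(B,B)\,q(E,E)=O(m2^{-m}). \]
Hence $q(M,E)=q(B,E)+\delta\,q(A,E)$ tends to $0$. But \eqref{sandwich} and nefness give
\[ q(M,E)\geq q(M,D_m)=\int_DT_{1,m}\wedge\cdots\wedge T_{k,m}\wedge\alpha^{n-k-1}. \]
Letting $m\to\infty$, we find that $T_1\wedge\cdots\wedge T_k=0$ on $D_\reg$. This is the desired contradiction. \qed

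\subsection{Existence of preperiodic hypersurfaces}
The proof of the next lemma uses Dujardin's device of averaging over a moving Cantor set \cite[\S4]{Dujardin}.

\begin{lemma}\label{existence}
Let $x_0,\ldots,x_k$ be marked points on a smooth variety $Y$. Suppose that $T_0\wedge\cdots\wedge T_k\neq0$ on a Euclidean open set $W$. Then there is an irreducible hypersurface $D$, meeting $W$, such that $x_0$ is preperiodic on $D$ and $T_1\wedge\cdots\wedge T_k\neq0$ on $D_\reg\cap W$.
\end{lemma}

\begin{proof}
Choose $y_0\in W$ in the support of $T_0\wedge\cdots\wedge T_k$. After replacing $f_0$ by an iterate, there are a disk $\Delta\Subset\C$ and two inverse branches $g_0,g_1$ of $f_{0,y_0}$, defined near $\overline\Delta$, that map $\overline\Delta$ to disjoint subsets of $\Delta$. (Use a repelling cycle that avoids the critical orbits, and an orbit homoclinic to it.) These branches persist for $y$ in a small ball $U\subset W$ around $y_0$. For $\xi\in\{0,1\}^{\mathbb N}$, let $a_\xi(y)$ be the unique point of
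\[ \bigcap_{j\geq1}g_{\xi_1,y}\circ\cdots\circ g_{\xi_j,y}(\overline\Delta). \]
It is holomorphic in $y$ and continuous in $(\xi,y)$. It is periodic for $f_{0,y}$ when $\xi$ is periodic.

There is $\kappa\in(0,1)$ such that $|a_\xi-a_\eta|\geq\kappa^j$ on $U$ whenever $\xi$ and $\eta$ differ within the first $j$ places. So, for fixed $y$ and $t$, the set of $\xi$ with $|t-a_\xi(y)|<\kappa^j/2$ has Bernoulli measure at most $2^{-j}$. It follows that
\[ u(y,t)=\int\log\frac{|t-a_\xi(y)|}{\sqrt{1+|t|^2}}\;d\xi \]
is bounded on $U\times\bP^1$.

No $x_0^{[m]}$ is identically equal to an $a_\xi$ on $U$. Otherwise all later iterates would take values in $\Delta$, where $\omega$ has a bounded potential, and $T_0$ would vanish on $U$. So the equation $x_0^{[m]}=a_\xi$ defines a divisor $D_{m,\xi}$ in $U$, and $[D_{m,\xi}]$ depends continuously on $\xi$. By the Poincar\'e--Lelong formula,
\[ d_0^{-m}\int[D_{m,\xi}]\,d\xi=T_{0,m}+d_0^{-m}dd^c\,u\big(y,x_0^{[m]}(y)\big)\longrightarrow T_0 \quad\text{on } U. \]
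Periodic sequences are dense in $\{0,1\}^{\mathbb N}$. Thus $T_0|_U$ lies in the weakly closed convex cone spanned by the $[D_{m,\xi}]$ with $\xi$ periodic. By continuity of the wedge product, one of these satisfies $T_1\wedge\cdots\wedge T_k\wedge[D_{m,\xi}]\neq0$. If $\xi$ has period $p$, then $D_{m,\xi}$ lies in $\{x_0^{[m+p]}=x_0^{[m]}\}$. This set is an algebraic hypersurface because $x_0$ is active, and one of its components is the required $D$.
\end{proof}

We will use Theorem \ref{lifting} and Lemma \ref{existence} only through the following consequence.

\begin{corollary}\label{slice}
Let $x_1,\ldots,x_k$ be independent on $Y$, and let $\Sigma\subset Y$ be thin. There is a locally closed subvariety $Z\subset Y$ of codimension $k$, not contained in $\Sigma$, with the following properties.
\begin{enumerate}
\item The marked points $x_1,\ldots,x_k$ are preperiodic on $Z$.
\item Let $Y'\to Y$ be flat and surjective with irreducible fibers, and let $w_1,\ldots,w_r$ be marked points on $Y'$. If they are independent on $Y'\times_YZ$, then $x_1,\ldots,x_k,w_1,\ldots,w_r$ are independent on $Y'$.
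\end{enumerate}
\end{corollary}

\begin{proof}
The current $T_1\wedge\cdots\wedge T_k$ is nonzero on $Y_\reg\setminus\Sigma$. Apply Lemma \ref{existence} $k$ times, each time on the smooth locus and with $W$ the complement of $\Sigma$. We obtain a chain
\[ Y=Y_0\supset Y_1\supset\cdots\supset Y_k=Z\not\subset\Sigma, \]
in which $Y_j$ has codimension one in $Y_{j-1}$, and $x_j$ is active on $Y_{j-1}$ and preperiodic on $Y_j$. The preimages of the $Y_j$ in $Y'$ are irreducible and form a chain with the same properties. Now apply Theorem \ref{lifting} to this chain for $j=k,k-1,\ldots,1$.
\end{proof}

\bigskip
\section{Bifurcations for essential hypersurfaces}

In this section, we prove Theorem \ref{nondegeneracy}. We need two preliminary facts: the special parameters of a family that is not weakly special lie in a thin set, and a varying family that is not special has at least one bifurcation.

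\subsection{Normalized families}\label{normalized}
Fix the degrees of the $f_i$, and fix integers $e_1,\ldots,e_N\geq1$. Let $\cP$ be the variety of pairs $(\Phi,H)$, where $H$ is an irreducible hypersurface whose equation has degree $e_i$ in $z_i$. It is defined over $\Q$. A {\bf family} over $S$ will mean a morphism $S\to\cP$, and $\cH\subset S\times(\bP^1)^N$ is its total space. The map $\cH\to S$ is flat with irreducible fibers, so every $\cH^{(k)}$ is irreducible. We put $\cH^{(0)}=S$.

Suppose that the family is defined over a countable algebraically closed field $K\subset\C$. A point $s\in S(\C)$ is {\bf $K$-generic} if it lies in no proper closed subset defined over $K$. Such points are Euclidean dense. For each of them, some isomorphism $\C\simeq\overline{\C(S)}$ carries the fiber at $s$ to the geometric generic fiber. So $H_s$ is special, or weakly special, exactly when $\cH$ is.

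A family is {\bf normalized} if $S\to\cP$ has finite fibers and the points $0,1,\infty$ are preperiodic on $S$ for every $f_i$. This property survives base change by a morphism with finite fibers.

Any family can be normalized as follows. Make a generically finite base change to mark three distinct periodic points of each $f_i$, and conjugate them to $0,1,\infty$. Let $S_0$ be the closure of the image of the resulting map to $\cP$. The family over $S_0$ is normalized, and the modified family is its pullback under a dominant morphism. We have $\dim S_0\leq\dim S$, with equality under the hypothesis of Theorem \ref{nondegeneracy}.

\subsection{Balanced hypersurfaces}
For $(\Phi,H)\in\cP$ and $1\leq j\leq N$, define a probability measure
\[ \nu_j=\frac1{e_j}\,[H]\wedge\bigwedge_{i\neq j}z_i^*\mu_{f_i}. \]
It is the normalized pullback of $\bigotimes_{i\neq j}\mu_{f_i}$ under the projection $H\to(\bP^1)^{N-1}$ that forgets $z_j$, which has degree $e_j$. Call the pair {\bf balanced} if $\nu_1=\cdots=\nu_N$. The current $[H]$ and the potentials of the $\mu_{f_i}$ vary continuously with the pair. Hence the balanced pairs form a Euclidean closed subset of $\cP$.

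\begin{proposition}\label{balanced}
Special pairs are balanced, and balanced pairs are weakly special.
\end{proposition}

\begin{proof}
A special pair defined over $\Qbar$ is balanced, by Theorems \ref{DMM} and \ref{equidistribution}. In general, consider the triples $(\Phi,H,\Psi)$ of given degrees that satisfy given commutation relations and a given relation $\Psi^a(H)=\Psi^b(H)$. They form a constructible set defined over $\Q$, in which the algebraic points are Euclidean dense. So every special pair is a limit of balanced pairs, and is balanced.

Now let $H$ be balanced. For $N=2$ we apply Theorem \ref{rigidity}. For $N\geq3$ we slice, as in the proof of \cite[Proposition 7.2]{DM}. Fix $i<N$, and let $w$ denote the coordinates other than $z_i$ and $z_N$. Since $H$ is irreducible and essential, its general fiber $C_w\subset\bP^1\times\bP^1$ is a reduced curve with no horizontal or vertical component. For the same reason, any given curve is a component of $C_w$ only for $w$ in a proper closed subset.

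Both $\nu_i$ and $\nu_N$ project to $\lambda=\bigotimes_{j\neq i,N}\mu_{f_j}$, which gives no mass to proper closed subsets. Their conditional measures on $C_w$ are $e_i^{-1}z_N^*\mu_{f_N}$ and $e_N^{-1}z_i^*\mu_{f_i}$. These agree for $\lambda$-almost every $w$, and then every component of $C_w$ is weakly special by Theorem \ref{rigidity}. The map $(f_i,f_N)$ has only countably many special curves, since each is determined by its degree and finitely many of its preperiodic points. Therefore $f_i$ and $f_N$ are exceptional, and for almost every $w$ all components of $C_w$ come from cosets.

As $i$ was arbitrary, all the maps are exceptional. Let $\widetilde H$ be a component of the preimage of $H$ in $\prod G_j$. Over the lifts of almost every $w$, the fibers of $\widetilde H$ are unions of translates of connected one-dimensional subgroups of $G_i\times G_N$. There are countably many such subgroups, so one of them, say $B_i$, occurs for a dense set of $w$. The closed set $\{g:g+B_i\subset\widetilde H\}$ then has dimension at least $N-1$, so it equals $\widetilde H$. Each $B_i$ surjects onto $G_i$. Hence $\widetilde H$ is invariant under the group $B_1+\cdots+B_{N-1}$, which has dimension $N-1$, and $\widetilde H$ is a coset.
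\end{proof}

Applying the proposition at $K$-generic parameters gives the following.

\begin{corollary}\label{thin}
Let $\Sigma\subset S$ be the set of balanced parameters of a family. If $\cH$ is special, then $\Sigma=S$. If $\cH$ is not weakly special, then $\Sigma$ is thin. \qed
\end{corollary}

\subsection{The first bifurcation}
The next statement is a form of the geometric Bogomolov theorem of \cite[\S4]{MS}. Isotrivial factors and unequal degrees are allowed.

\begin{proposition}\label{first}
Consider a normalized family with $\dim S>0$. If $\cH$ is not special, then $z_1,\ldots,z_N$ are independent on $\cH$.
\end{proposition}

\begin{proof}
Suppose that they are not. Order the coordinates so that $f_N$ is nonconstant on $S$, unless all $f_i$ are constant. Let $U\subset\cH$ be any nonempty open set on which the projection to $S\times(\bP^1)^{N-1}$ forgetting $z_N$ has finite fibers. This projection is dominant, so $z_1,\ldots,z_{N-1}$ are independent on $U$ by \eqref{fubini}.

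Apply Corollary \ref{slice} with $Y'=Y=U$. We obtain $Z\subset U$, with $\dim Z=\dim S$, on which $z_1,\ldots,z_{N-1}$ are preperiodic and $z_N$ is not active. The map $Z\to S$ has finite fibers, so it is dominant. Thus $Z$ defines points of the geometric generic fiber $H$. As $U$ varies, these points are dense in $H$.

By Theorem \ref{passive}, $z_N$ is preperiodic or isotrivial on $Z$. In the second case $f_N$ and $z_N$ are constant on $Z$, since only countably many M\"obius transformations send $0,1,\infty$ to preperiodic points of a given map.

If $f_N$ is nonconstant on $S$, it follows that $z_N$ is preperiodic on every $Z$. Then $H$ is special by Theorem \ref{DMM}, contrary to our assumption. If all $f_i$ are constant, then all coordinates are constant on every $Z$. Then $H$ contains a dense set of points with coordinates in $\C$, so it is defined over $\C$. This makes $S\to\cP$ constant, which is again a contradiction.
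\end{proof}

\subsection{Proof of Theorem \ref{nondegeneracy}}
By \S\ref{normalized}, it is enough to prove the following.

\begin{theorem}\label{normalized nondegeneracy}
Consider a normalized family over a base of dimension $\ell$. If $\cH$ is not weakly special, then the coordinates of $\cH^{(\ell)}$ are independent.
\end{theorem}

\begin{proof}
We show by induction on $k\leq\ell$ that the $kN$ coordinates of $\cH^{(k)}$ are independent. There is nothing to prove for $k=0$. Assume the statement for some $k<\ell$.

By Corollary \ref{thin}, the points of $\cH^{(k)}$ over balanced parameters form a thin set. Corollary \ref{slice} provides $Z\subset\cH^{(k)}$, not contained in this set, with
\[ \dim Z=\ell+k(N-1)-kN=\ell-k>0. \]
All coordinates are preperiodic on $Z$, so $Z\to S$ has finite fibers. The family pulled back to $Z$ is therefore normalized. It has an unbalanced fiber, so it is not special, again by Corollary \ref{thin}. By Proposition \ref{first}, the last $N$ coordinates are independent on $Z\times_S\cH$. Corollary \ref{slice}(2), with $Y'=\cH^{(k+1)}$, completes the induction.
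\end{proof}

\bigskip
\section{Proof of Theorem \ref{main}}

In this section, we first treat essential hypersurfaces, over $\Qbar$ and then over $\C$. We then pass to general subvarieties through their shadows. A point of a fiber power is called preperiodic if all of its coordinates are.

\subsection{Essential hypersurfaces}

\begin{proposition}\label{hypersurface case}
Consider a family of essential hypersurfaces over a base $S$ of dimension $\ell$. If the preperiodic points are dense in $\cH^{(\ell+1)}$, then $\cH$ is weakly special.
\end{proposition}

\begin{proof}
Density of preperiodic points is preserved by generically finite base change, by conjugation, and by dominant projections. So by \S\ref{normalized} we may assume that $S$ is closed in $\cP$ and that the family is normalized. Suppose that $\cH$ is not weakly special.

\smallskip\noindent\emph{Case 1: $S$ is defined over $\Qbar$.}
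We follow the equidistribution argument of \cite{MS}. By Theorem \ref{normalized nondegeneracy}, the currents of the coordinates of $\cH^{(\ell)}$ multiply to a nonzero measure $\mu$. On $\cH^{(\ell+1)}$, take the product of the currents of all coordinates except the $j$-th coordinate of the last factor. Forgetting that coordinate is a generically finite map to $\cH^{(\ell)}\times(\bP^1)^{N-1}$. So by \eqref{fubini} the product equals
\[ e_j\int\delta_y\otimes\nu_{j,s(y)}\;d\mu(y), \]
where $s(y)\in S$ is the parameter of $y\in\cH^{(\ell)}$. By Theorem \ref{equidistribution}, these $N$ measures are proportional. Since the $\nu_{j,s}$ are probability measures, $s(y)$ is balanced for $\mu$-almost every $y$. This contradicts Corollary \ref{thin}, because $\mu$ gives no mass to thin sets.

\smallskip\noindent\emph{Case 2: $S$ is not defined over $\Qbar$.}
As in \cite[\S10]{GH} and \cite[\S9.4]{DM}, we turn one transcendental constant into a parameter. Let $K'\subset\C$ be an algebraically closed field of definition for $S$, of least transcendence degree. Let $K\subset K'$ be algebraically closed, with transcendence degree one less. Then $S$ is not defined over $K$.

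Choose a $K'$-generic point $s\in S$, and let $S'$ be the smallest closed subset of $\cP$ that is defined over $K$ and contains $s$. It is irreducible, it strictly contains $S$, and its dimension is $\operatorname{trdeg}_KK(s)\leq\ell+1$. So $\dim S'=\ell+1$. The point $s$ is $K$-generic in $S'$. Hence the family $\cH'$ over $S'$ is normalized and is not weakly special. By Theorem \ref{normalized nondegeneracy}, the coordinates of $Y=\cH'^{(\ell+1)}$ are independent. Their number is $\dim Y$.

The preperiodic points of $Y$ form the union of the closed sets $\{\Phi^a=\Phi^b\}$, for $a<b$, and these sets are defined over $K$. Let $V$ be the closure of the union of all their positive-dimensional components. Then $V$ is defined over $K$, and $V\neq Y$ by Lemma \ref{curves}. So $V$ does not contain the fiber over $s$, and in particular it does not contain $\cH^{(\ell+1)}$.

A preperiodic point outside $V$ is isolated in one of the sets $\{\Phi^a=\Phi^b\}$, so it is defined over $K$. Such points are dense in $\cH^{(\ell+1)}$. Thus $S$ has a dense set of $K$-points, and it is defined over $K$. This is a contradiction.
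\end{proof}

\subsection{Shadows}
The following lemma, for a single product map, is part of \cite[Proposition 8.1]{DM}. We include a proof.

\begin{lemma}\label{shadows}
Let $X\subset(\bP^1)^N$ be a closed subvariety with no constant coordinate. If all of its shadows are special, then $X$ is special.
\end{lemma}

\begin{proof}
Choose a set $R$ of $\dim X$ indices such that $\pi_R|_X$ is dominant. The points of $X$ whose coordinates in $R$ are preperiodic are dense. For each $j\notin R$, the set $R\cup\{j\}$ gives a shadow $H$ that involves $z_j$. The projection $p$ forgetting $z_j$ is generically finite on $H$. By Theorem \ref{DMM}, it suffices to show that a point $z\in H$ is preperiodic whenever $p(z)$ is preperiodic and $z$ lies in a finite fiber of $p|_H$.

Let $\Psi$ be as in the definition of a special subvariety, for $H$, and let $H_m$ be the normalization of $\Psi^m(H)$. The map $H_0\to H_m$ induced by $\Psi^m$ is finite and surjective. It is open because $H_m$ is normal. A lift of $z$ to $H_0$ is isolated in its fiber of $p\circ\Psi^m=\Psi^m\circ p$. So its image in $H_m$ is isolated in its fiber of $p$. As $m$ varies, only finitely many varieties $H_m$ and finitely many such fibers occur. Each fiber has finitely many isolated points, so the $\Psi$-orbit of $z$ is finite.
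\end{proof}

\subsection{The three implications}
Put $\ell=\dim S$. Conditions (1)--(3) are unchanged by shrinking $S$ and by generically finite base change. We may therefore assume the following.
\begin{itemize}
\item Every $X_s$ is irreducible and has no constant coordinate.
\item The shadows of $\cX$ form families $\cH_I$ as in \S\ref{normalized}, and their fibers $H_{I,s}$ are the shadows of $X_s$.
\item The groups $G_i$ and maps $\psi_i$ of the exceptional $f_i$ are defined over $S$.
\item If $\cX$ or one of the $\cH_I$ is special, or comes from a coset, then the same holds for each of its fibers. For this we spread out the map $\Psi$ or the coset.
\end{itemize}

\smallskip\noindent\emph{(2) implies (1).}
If $\cX$ is special, then so is every fiber. Otherwise we apply Lemma \ref{shadows} at the parameters where all shadows are special.

\smallskip\noindent\emph{(1) implies (3).}
The map $\cX^{(\ell+1)}\to S$ is flat, hence open. So every nonempty open subset meets $X_s^{\ell+1}$ for some special $X_s$. By Theorem \ref{DMM}, it contains a preperiodic point.

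\smallskip\noindent\emph{(3) implies (2).}
The projection $\cX^{(\ell+1)}\to\cH_I^{(\ell+1)}$ is surjective and preserves preperiodic points. So every shadow is weakly special, by Proposition \ref{hypersurface case}. If all shadows are special, then $\cX$ is special by Lemma \ref{shadows}. Otherwise some shadow comes from a coset, and at least two of the $f_i$ are exceptional.

It remains to find parameters at which all shadows are special. Let $U\subset\cX$ be the open set where $z_i\in\psi_i(G_i)$ for every exceptional $f_i$. It is nonempty because no coordinate is constant on the fibers. By (3), the preperiodic points of $U$ lie over a dense set of parameters $s$.

Fix such a point, over $s$, and a shadow $H_{I,s}$ that comes from a coset. The quotient map is finite onto its image, so the projection of our point to $H_{I,s}$ is the image of a point of the coset. That point is torsion. Hence torsion points are dense in the coset, and $H_{I,s}$ is special by Theorem \ref{DMM}. The other shadows are special at every parameter. So all shadows are special at $s$, and (2) holds. \qed

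\bigskip
\begin{thebibliography}{GNY2}

\bibitem[Ba]{Baker} M. Baker, \emph{A finiteness theorem for canonical heights attached to rational maps over function fields}, J. Reine Angew. Math. 626 (2009).

\bibitem[Dem]{Demailly} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

\bibitem[De]{DeMarco} L. DeMarco, \emph{Bifurcations, intersections, and heights}, Algebra Number Theory 10 (2016).

\bibitem[DM]{DM} L. DeMarco and N. M. Mavraki, \emph{Dynamical relations on $\bP^1$, higher bifurcations, and arithmetic bigness}, arXiv:2610.40147.

\bibitem[DGH]{DGH} V. Dimitrov, Z. Gao and P. Habegger, \emph{Uniformity in Mordell--Lang for curves}, Ann. of Math. 194 (2021).

\bibitem[Du]{Dujardin} R. Dujardin, \emph{The supports of higher bifurcation currents}, Ann. Fac. Sci. Toulouse Math. 22 (2013).

\bibitem[Ga]{Gao} Z. Gao, \emph{Generic rank of Betti map and unlikely intersections}, Compos. Math. 156 (2020).

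\bibitem[GH]{GH} Z. Gao and P. Habegger, \emph{The relative Manin--Mumford conjecture}, arXiv:2303.05045.

\bibitem[GaT]{GT} T. Gauthier and J. Taflin, \emph{Sparsity and uniformity in dynamical Manin--Mumford problems}, arXiv:2610.15169.

\bibitem[GV]{GV} T. Gauthier and G. Vigny, \emph{The geometric dynamical Northcott and Bogomolov properties}, Ann. Sci. \'Ec. Norm. Sup\'er. (2025).

\bibitem[GNY1]{GNY1} D. Ghioca, K. D. Nguyen and H. Ye, \emph{The dynamical Manin--Mumford conjecture and the dynamical Bogomolov conjecture for split rational maps}, J. Eur. Math. Soc. 21 (2019).

\bibitem[GNY2]{GNY2} D. Ghioca, K. D. Nguyen and H. Ye, \emph{The dynamical Manin--Mumford conjecture and the dynamical Bogomolov conjecture for endomorphisms of $(\bP^1)^n$}, Compos. Math. 154 (2018).

\bibitem[GhT]{GhT} D. Ghioca and T. J. Tucker, \emph{A reformulation of the dynamical Manin--Mumford conjecture}, Bull. Aust. Math. Soc. 103 (2021).

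\bibitem[GY]{GY} C. Gong and J. W. Yap, \emph{Non-Archimedean rigidity and uniformity for common preperiodic points}, arXiv:2607.19252.

\bibitem[Hi]{Hindry} M. Hindry, \emph{Autour d'une conjecture de Serge Lang}, Invent. Math. 94 (1988).

\bibitem[JY]{JY} Z. Ji and J. W. Yap, \emph{Non-Archimedean rigidity and the uniform dynamical Manin--Mumford for $(\bP^1)^n$}, arXiv:2610.40152.

\bibitem[La]{Lazarsfeld} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[MS]{MS} N. M. Mavraki and H. Schmidt, \emph{On the dynamical Bogomolov conjecture for families of split rational maps}, Duke Math. J. 174 (2025); arXiv:2201.10455.

\bibitem[MSW]{MSW} N. M. Mavraki, H. Schmidt and R. Wilms, \emph{Height coincidences in products of the projective line}, Math. Z. 304 (2023).

\bibitem[Mc]{McMullen} C. McMullen, \emph{Families of rational maps and iterative root-finding algorithms}, Ann. of Math. 125 (1987).

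\bibitem[Mil]{Milnor} J. Milnor, \emph{On Latt\`es maps}, in Dynamics on the Riemann sphere, Eur. Math. Soc., 2006, 9--43.

\bibitem[Mim]{Mimar} A. Mimar, \emph{On the preperiodic points of an endomorphism of $\bP^1\times\bP^1$ which lie on a curve}, Trans. Amer. Math. Soc. 365 (2013).

\bibitem[YZ1]{YZindex} X. Yuan and S.-W. Zhang, \emph{The arithmetic Hodge index theorem for adelic line bundles}, Math. Ann. 367 (2017).

\bibitem[YZ2]{YZ} X. Yuan and S.-W. Zhang, \emph{Adelic line bundles on quasi-projective varieties}, Annals of Mathematics Studies, Princeton University Press; arXiv:2105.13587.

\end{thebibliography}

\end{document}
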